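\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Vv}{\mathcal V}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ran}{Ran}
\begin{document}

\title[Spectral convergence of LLE and LTSA]{Locally Linear Embedding and Tangent Space Alignment: Spectral Convergence from Point Clouds}
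\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $m$ independent points drawn from a smooth positive density on a compact connected submanifold $M^n\subset\R^d$. For closed $M$ we prove that locally linear embedding (LLE) converges spectrally, which the pointwise analysis of Wu and Wu left open. With their regularization, the rescaled nonsymmetric matrix $I-W$ recovers the Laplace--Beltrami eigenvalues and eigenfunctions as soon as the neighborhoods contain $\gg\log m$ points. For a suitable radius the error is $O((\log m/m)^{1/(n+2)})$. The matrix $(I-W)^\top(I-W)$, which the algorithm diagonalizes, converges spectrally to a fourth-order operator depending on the density. We also treat nearest-neighbor graphs and other regularizations. For local tangent space alignment (LTSA) we prove spectral convergence to a free plate operator, allowing a Lipschitz boundary. As an application, LTSA recovers isometric coordinates up to an affine map without any convexity assumption. The proofs rest on a second-order compactness theorem, obtained by treating local slopes as vectors of $\R^d$ and applying scalar graph estimates to their components.
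\end{abstract}

\keywords{Locally linear embedding, tangent space alignment, spectral convergence, second fundamental form, manifold learning}
\subjclass[2020]{Primary: 62R30; Secondary: 58J50, 49J45}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Locally linear embedding, due to Roweis and Saul \cite{RS2000,SR2003}, is one of the founding algorithms of manifold learning. It writes each data point as an approximate affine combination of its neighbors, collects the coefficients in a matrix $W$, and returns the lowest eigenvectors of
\[
(I-W)^\top(I-W).
\]
Local tangent space alignment, due to Zhang and Zha \cite{ZZ2004}, returns the functions that are closest to being affine in all local principal-component charts. Both algorithms output eigenvectors, so their large-sample behavior is a question of spectral convergence.

For graph Laplacians this question is well understood \cite{BIK2014,GS2018,GGHS2020,CG2022}. For LLE, a relation with the squared Laplacian was proposed by Belkin and Niyogi \cite{BN2003}, and the role of regularization was examined in \cite{THJ2010}. Wu and Wu \cite{WW2018} determined the limit of $(I-W)f$ for a fixed smooth function $f$, and left spectral convergence open. Their boundary analysis \cite{WW2023} is also pointwise, and Lyons \cite{Lyons2025} studies the spectrum of the resulting differential operator on an interval and a disc. For LTSA, limit operators are derived in \cite{TJ2018}, and the perturbation bounds of \cite{HS2009,ZZ2009} depend on a spectral gap of the alignment matrix. We know of no earlier proof of spectral convergence for either algorithm.

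Convergence on smooth functions does not exclude oscillating eigenvectors with small eigenvalues. For a graph Laplacian these are excluded by the Dirichlet form. The matrix $W$, however, is not symmetric, and the LLE and LTSA energies involve second derivatives. What is missing is an $H^2$-compactness theorem on a random point cloud.

We obtain one from an idea that L\^e \cite{Le2026} used for empirical Hodge Laplacians. A tangent field on the sample is regarded as an $\R^d$-valued function. Its kernel energy is then a sum of scalar graph energies, to which scalar compactness applies, and the Gauss formula accounts for the normal part of the limit. We apply this to the field of local slopes of a function. Second-order Taylor remainders control the ambient energy of that field, and compactness follows; see Theorem~\ref{thm:compact}.

We then turn to LLE on a closed manifold. Let $\eps$ be the size of the neighborhoods and $p$ the sampling density, and assume only that
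\[
\eps\to0,\qquad m\eps^n/\log m\to\infty .
\]
We prove an elliptic estimate for $I-W$ and deduce spectral convergence; see Proposition~\ref{prop:apriori} and Theorem~\ref{thm:lle}. For $\eps$-balls and the regularization of \cite{WW2018}, the limits are
\[
\frac{I-W}{\eps^2}\longrightarrow-\frac{\Delta}{2(n+2)},
\qquad
\frac{(I-W)^\top(I-W)}{\eps^4}\longrightarrow\frac{p^{-1}\Delta\,p\,\Delta}{4(n+2)^2}.
\]
The first holds with an explicit rate. The second shows that the output of LLE depends on the density even when the pointwise limit does not. The theorem also covers nearest neighbors, stronger regularization, which produces a drift, and a range of weaker regularization in which the second fundamental form enters the principal symbol.

In the presence of a boundary the two algorithms behave differently. If $n\ge2$, every eigenvalue of fixed index of the second matrix above tends to zero (Proposition~\ref{prop:collapse}). The rescaled LTSA matrix still converges spectrally, to the quadratic form with integrand
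\[
|\nabla^2f|^2-\frac{(\Delta f)^2}{n+2}
\]
and an explicit weight. This determines its spectral gap and shows that LTSA recovers isometric coordinates on nonconvex domains; see Theorem~\ref{thm:ltsa} and Corollary~\ref{cor:isometric}.

Section~\ref{sec:pre} fixes the notation and the properties of the sample that we use. Section~\ref{sec:jets} proves the compactness theorem. Sections~\ref{sec:lle} and~\ref{sec:ltsa} treat LLE and LTSA. Section~\ref{sec:fin} compares the method with earlier ones and lists the cases that remain open. The probabilistic estimates are proved in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

Throughout, $M^n\subset\R^d$, $n\ge1$, is either a closed connected smooth submanifold, or the closure of a connected, relatively compact Lipschitz domain in a smooth submanifold. We write $\Pi_x$ for the orthogonal projection onto $T_xM$, $B$ for the second fundamental form, $H=\tr B$, and $\Delta=\tr\nabla^2$. The Euclidean derivative of a tangent field $Y$ is given by the Gauss formula
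\begin{equation}\label{eq:gauss}
\bar\nabla_zY=\nabla_zY+B(z,Y).
\end{equation}
For $x'=\exp_xv$ we have $\|\Pi_{x'}-\Pi_x\|=O(|v|)$ and
\begin{equation}\label{eq:exp}
\Pi_x(x'-x)=v+O(|v|^3),\qquad
\Pi_x^\perp(x'-x)=\tfrac12B(v,v)+O(|v|^3).
\end{equation}
For small $r$, the set $D_r(x)=\{x'\in M:|x'-x|\le r\}$ has volume $\asymp r^n$. Any two points $x,x'$ are joined in $M$ by a curve of length at most $C|x-x'|$. The volume of the unit ball of $\R^n$ is $\omega_n$, and $\av$ denotes an average, over a finite set or over a Euclidean ball.

Let $\mu=p\,d\vol$ be a probability measure with $p$ smooth and positive on $M$. Let $x_1,x_2,\dots$ be independent with law $\mu$, and put $S_m=\{x_1,\dots,x_m\}$. We consider two rules for choosing the set $N_i$ of neighbors of $x_i$, each with a scale function $s$.
\begin{enumerate}
\item[(R)] $N_i=\{j\ne i:|x_j-x_i|\le\eps\}$. Here $s\equiv1$.
\item[(K)] $N_i$ indexes the $k$ points of $S_m\setminus\{x_i\}$ nearest to $x_i$. Here $\eps$ is defined by $k=\omega_nm\eps^n$, and $s=p^{-1/n}$.
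\end{enumerate}
Our standing assumption is that, as $m\to\infty$,
\begin{equation}\label{eq:scaling}
\eps\to0,\qquad \sigma\coloneqq\sqrt{\frac{\log m}{m\eps^n}}\to0.
\end{equation}
Under (K) this says $k/m\to0$ and $k/\log m\to\infty$. We set
\[
z_{ij}=\frac{x_j-x_i}{\eps},\qquad \Pi_i=\Pi_{x_i},\qquad y_{ij}=\Pi_iz_{ij},\qquad \nu=\frac{s^2}{n+2}.
\]
Constants do not depend on $m$, and all $O$ and $o$ terms are uniform in the indices of the sample points.

\begin{lemma}[\bf Regularity of the sample]\label{lem:sample}
Put $\kappa=\sigma^{1/(n+2)}$. There are constants with $0<c_0\le s\le C_0$ such that, almost surely, the following holds for all large $m$. Call $i$ \emph{interior} if $\operatorname{dist}(x_i,\partial M)>2C_0\eps$.
\begin{enumerate}
\item[(a)] There is a measurable partition $M=V_1\sqcup\dots\sqcup V_m$ with $V_i\subset D_{\kappa\eps}(x_i)$ and $\mu(V_i)=(1+O(\kappa))/m$.
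\item[(b)] $N_i=\{j\ne i:|z_{ij}|\le s_i\}$ with $c_0\le s_i\le C_0$. For interior $i$ we have $s_i=s(x_i)+o(1)$ and $|N_i|=(\omega_ns(x_i)^np(x_i)+o(1))m\eps^n$.
\item[(c)] For every $i$, every $a\in\R$ and every $v\in T_{x_i}M$,
\[
\frac1{m\eps^n}\sum_{l:\,0<|z_{il}|\le c_0/2}\bigl(a+\la v,z_{il}\ra\bigr)^2\ge c\,(a^2+|v|^2).
\]
\item[(d)] For interior $i$, with $\nu$ and $\nabla\log p$ evaluated at $x_i$,
\begin{gather*}
\av_{j\in N_i}y_{ij}=\eps\nu\nabla\log p+O(\eps^2+\sigma),\\
\av_{j\in N_i}y_{ij}^{\otimes2}=\nu\Pi_i+O(\eps^2+\sigma),\qquad
\av_{j\in N_i}y_{ij}^{\otimes3}=O(\eps+\sigma).
\end{gather*}
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{sec:app}. From now on we fix a realization with these properties and take $m$ large. The remaining arguments are deterministic, and they apply equally along subsequences of $m$. By (a), for fixed $r>0$ each $D_{r\eps}(x)$ contains $\asymp m\eps^n$ sample points, sums over such sets are Riemann sums, and only $O(m\eps)$ indices are not interior.

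For scalar or vector functions on $S_m$ put
\[
\la u,v\ra_m=\frac1m\sum_i\la u_i,v_i\ra,\qquad \tilde u=\sum_iu_i\mathbf 1_{V_i}.
\]
Then $\|\tilde u\|_{L^2(\mu)}=(1+O(\kappa))\|u\|_m$. We say that $u_m$ \emph{converges} to $u$, strongly or weakly, if $\tilde u_m$ does so in $L^2(\mu)$. This is a version of the transported topology of \cite{GS2018}. A continuous function on $M$ and its restriction to $S_m$ are denoted by the same letter.

We use the following standard form of compact Mosco convergence \cite{KS2003}.

\begin{lemma}[\bf Convergence of quadratic forms]\label{lem:mosco}
Let $\Qq_m$ be nonnegative quadratic forms on $(\R^m,\la\cdot,\cdot\ra_m)$. Let $\Qq$ be a nonnegative quadratic form on $H^2(M)\subset L^2(\mu)$ with $\Qq(f)+\|f\|_{L^2}^2\asymp\|f\|_{H^2}^2$. Assume:
\begin{enumerate}
\item[(i)] if $\|f_m\|_m^2+\Qq_m(f_m)$ is bounded along a subsequence, then along a further subsequence $f_m\to f\in H^2(M)$ and $\Qq(f)\le\liminf\Qq_m(f_m)$;
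\item[(ii)] $\limsup\Qq_m(f)\le\Qq(f)$ for every smooth $f$.
\end{enumerate}
Then $\Qq_m$ \emph{converges spectrally} to $\Qq$, in the following sense. For each $l$, the $l$-th eigenvalue $\lambda_l(\Qq_m)$ tends to $\lambda_l(\Qq)$, and every sequence of corresponding unit eigenvectors has a subsequence converging strongly to an eigenfunction for $\lambda_l(\Qq)$.
\end{lemma}

\begin{proof}
By (i), (ii) and polarization, $\Qq_m\to\Qq$ on every finite-dimensional space of smooth functions. Since smooth functions are dense in $H^2$, the min-max principle gives $\limsup\lambda_l(\Qq_m)\le\lambda_l(\Qq)$. Along a subsequence realizing $\liminf\lambda_l(\Qq_m)$, the first $l$ eigenvectors subconverge to an orthonormal family, by (i). Applying (i) to their linear combinations gives $\lambda_l(\Qq)\le\liminf\lambda_l(\Qq_m)$. The $j$-th member of the family has energy at most $\lambda_j(\Qq)$, so by induction on $j$ it is an eigenfunction.
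\end{proof}

\section{Empirical jets and their compactness}\label{sec:jets}

For an array $F=(F_{ij})$ and a function $u$ on $S_m$ define
\[
\Nn_r(F)=\frac1{m^2\eps^n}\sum_{|z_{ij}|\le r}|F_{ij}|^2,\qquad
(\delta u)_{ij}=\frac{u_j-u_i}{\eps},\qquad
\Ee_r(u)=\Nn_r(\delta u).
\]
A \emph{test function} is a smooth function $\psi(x,z)$ on $TM$ with compact support in $\{x\notin\partial M,\ |z|<2C_0\}$. We pair it with arrays and with functions on $TM$ by
\[
[F,\psi]_m=\frac1{m^2\eps^n}\sum_{|z_{ij}|\le2C_0}F_{ij}\,\psi(x_i,y_{ij}),
\qquad
[F,\psi]=\int_M\int_{T_xM}F\psi\,dz\;p^2d\vol .
\]
The scalar facts we need are of a familiar kind; compare \cite{BBM2001,BIK2014,GGHS2020}.

\begin{lemma}[\bf Scalar compactness]\label{lem:scalar}\
\begin{enumerate}
\item[(a)] There is a linear map $\Ss:\R^m\to H^1(M)$ with
\[
\eps^{-2}\|\Ss u-\tilde u\|_{L^2}^2+\|\nabla\Ss u\|_{L^2}^2\le C\,\Ee_{c_0}(u).
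\]
\item[(b)] If $\|u_m\|_m^2+\Ee_{2C_0}(u_m)$ is bounded, then along a subsequence $u_m\to u\in H^1(M)$, and $[\delta u_m,\psi]_m\to[\la\nabla u,z\ra,\psi]$ for every test function $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normalize the functions $(c_0\eps/2-|x-x_j|)_+$ to a partition of unity $\chi_j$ on $M$. Then $\chi_j+\eps|\nabla\chi_j|\le C/(m\eps^n)$. Put $\Ss u=\sum_ju_j\chi_j$. On $V_i$ we have
\[
\Ss u-u_i=\sum_j(u_j-u_i)\chi_j,\qquad \nabla\Ss u=\sum_j(u_j-u_i)\nabla\chi_j,
\]
and only indices with $|z_{ij}|\le c_0$ contribute. Apply the Cauchy--Schwarz inequality and integrate.

(b) The first assertion follows from (a) and Rellich's theorem. If $x\in V_i$ and $x'=\exp_x(\eps z)\in V_j$ with $z$ bounded, then $(x,z)=(x_i,y_{ij})+O(\kappa+\eps)$, and
\[
d\mu(x)\,d\mu(x')=(1+O(\eps))\,\eps^np(x)^2\,dz\,d\vol(x).
\]
Put $\Psi=p^2\psi$. Up to an error $O(\kappa+\eps)\Ee_{2C_0}(u_m)^{1/2}$, the pairing $[\delta u_m,\psi]_m$ therefore equals
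\[
\iint\frac{\tilde u_m(\exp_x\eps z)-\tilde u_m(x)}{\eps}\,\Psi\,dz\,d\vol
=\iint\tilde u_m(x)\,\frac{\Psi\circ G_{-\eps}-\Psi}{\eps}\,dz\,d\vol .
\]
Here $G_t$ is the geodesic flow, which preserves $dz\,d\vol$. If $X$ is its generator, the last integral tends to $-\iint u\,X\Psi=\iint\la\nabla u,z\ra\Psi$.
\end{proof}

\begin{definition}[\bf Empirical jets]
An \emph{empirical jet} is a pair $(f,g)$ with $f_i\in\R$ and $g_i\in T_{x_i}M\subset\R^d$. Its remainders and its energy are
\begin{gather*}
R_{ij}=\eps^{-2}\bigl(f_j-f_i-\la g_i,x_j-x_i\ra\bigr),\\
\Jj(f,g)=\frac1m\sum_i\rho_i,\qquad
\rho_i=\min_{a\in\R}\frac1{m\eps^n}\sum_{l:\,|z_{il}|\le c_0}(R_{il}-a)^2 .
\end{gather*}
\end{definition}

The vectors $g_i$ lie in different tangent spaces, and we subtract them in $\R^d$. Thus $\Ee_r(g)$ is the sum of the scalar energies of the $d$ components of $g$.

\begin{lemma}[\bf Ambient energy of the slope field]\label{lem:slope}
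Every empirical jet satisfies
\[
\Ee_{2C_0}(g)+\Nn_{2C_0}(R)\le C\bigl(\Jj(f,g)+\|g\|_m^2\bigr).
\]
\end{lemma}

\begin{proof}
For any three indices,
\begin{equation}\label{eq:cocycle}
R_{il}=R_{ij}+R_{jl}+\la(\delta g)_{ij},z_{jl}\ra .
\end{equation}

\underline{Step 1.} \emph{Close pairs.}
Let $a_i$ attain the minimum in $\rho_i$, and suppose $|z_{ij}|\le c_0/2$. By \eqref{eq:cocycle},
\[
(R_{ij}-a_i+a_j)+\la(\delta g)_{ij},z_{jl}\ra=(R_{il}-a_i)-(R_{jl}-a_j).
\]
The part of $(\delta g)_{ij}$ normal to $M$ at $x_j$ is $\eps^{-1}(\Pi_j-\Pi_i)g_i=O(|g_i|)$. Square the identity, sum over $l$ with $|z_{jl}|\le c_0/2$, and apply Lemma~\ref{lem:sample}(c) to the tangential part. This gives
\[
(R_{ij}-a_i+a_j)^2+|(\delta g)_{ij}|^2\le C(\rho_i+\rho_j+|g_i|^2).
\]
In particular $a_j^2\le2(R_{ij}-a_i)^2+C(\rho_i+\rho_j+|g_i|^2)$. Sum this over all close pairs, noting that each index has $\asymp m\eps^n$ partners. With $\tau_i=\rho_i+a_i^2+|g_i|^2$ we obtain
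\begin{gather}
\frac1m\sum_i\tau_i\le C\bigl(\Jj(f,g)+\|g\|_m^2\bigr),\label{eq:tau}\\
R_{ij}^2+|(\delta g)_{ij}|^2\le C(\tau_i+\tau_j)\qquad\text{if }|z_{ij}|\le c_0/2.\label{eq:close}
\end{gather}

\underline{Step 2.} \emph{Chaining.}
Let $|z_{ij}|\le2C_0$. Join $x_i$ to $x_j$ by a curve in $M$, and divide it into a fixed number $q$ of arcs of length at most $c_0\eps/8$. Choose a sample point within $c_0\eps/8$ of each division point. This gives a chain $i=l_0,l_1,\dots,l_q=j$ of close pairs. Iterating \eqref{eq:cocycle} and using \eqref{eq:close}, we find $R_{ij}^2+|(\delta g)_{ij}|^2\le C\sum_t\tau_{l_t}$. Averaging over the choices of the intermediate points yields
\[
R_{ij}^2+|(\delta g)_{ij}|^2\le C\Bigl(\tau_i+\tau_j+\frac1{m\eps^n}\sum_{l:\,|z_{il}|\le C}\tau_l\Bigr).
\]
Now sum over $i,j$ and use \eqref{eq:tau}.
\end{proof}

\begin{theorem}[\bf Second-order compactness]\label{thm:compact}
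For large $m$, every empirical jet satisfies
\begin{equation}\label{eq:interp}
\|g\|_m^2\le C\bigl(\|f\|_m^2+\Jj(f,g)\bigr).
\end{equation}
If $\|f_m\|_m^2+\Jj(f_m,g_m)$ is bounded, then along a subsequence the following holds for some $f\in H^2(M)$.
\begin{enumerate}
\item $f_m\to f$ and $g_m\to\nabla f$ strongly, and $\Nn_{2C_0}(R)$ is bounded.
\item If $\psi$ is smooth on $TM$, even in $z$, and zero for $x$ near $\partial M$, then
\begin{multline}\label{eq:weakR}
\frac1{m^2\eps^n}\sum_i\sum_{j\in N_i}R_{ij}\,\psi(x_i,y_{ij})\\
\longrightarrow\frac12\int_M\int_{|z|\le s(x)}\nabla^2f(z,z)\,\psi(x,z)\,dz\;p^2d\vol .
\end{multline}
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1.} \emph{The slopes.}
Assume first that $\|g_m\|_m$ is also bounded. By Lemma~\ref{lem:slope}, $\Ee_{2C_0}(g_m)$ and $\Nn_{2C_0}(R)$ are bounded. So is $\Ee_{2C_0}(f_m)$, because every jet satisfies
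\begin{equation}\label{eq:firstorder}
(\delta f)_{ij}=\la g_i,y_{ij}\ra+\eps R_{ij}.
\end{equation}
Apply Lemma~\ref{lem:scalar}(b) to $f_m$ and to the $d$ ambient components of $g_m$. We get limits $f\in H^1(M)$ and $g\in H^1(M,\R^d)$. The field $g$ is tangent, since $|\Pi_x^\perp\tilde g_m(x)|\le C\kappa\eps|\tilde g_m(x)|$.

Pair \eqref{eq:firstorder} with a test function. The Riemann sums $(m\eps^n)^{-1}\sum_jy_{ij}\psi(x_i,y_{ij})$ converge uniformly in $i$, so in the limit $[\la\nabla f,z\ra,\psi]=[\la g,z\ra,\psi]$. Hence $g=\nabla f$ and $f\in H^2(M)$.

If \eqref{eq:interp} failed, there would be jets, along a subsequence, with $\|g_m\|_m=1$ and $\|f_m\|_m^2+\Jj(f_m,g_m)\to0$. Their limit would satisfy $f=0$ and $\|\nabla f\|_{L^2(\mu)}=1$, which is absurd. This proves \eqref{eq:interp}, and with it (1) in general.

\underline{Step 2.} \emph{The remainders.}
Let $\psi$ be an even test function. Then $\psi(x_j,y_{ji})=\psi(x_i,y_{ij})+O(\eps)$. Moreover
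\[
R_{ij}+R_{ji}=\la(\delta g_m)_{ij},z_{ij}\ra,\qquad z_{ij}=y_{ij}+O(\eps).
\]
Symmetrize in $i,j$, and write $g_m^a$ and $z^a$ for ambient components. Lemma~\ref{lem:scalar}(b) gives
\[
[R,\psi]_m=\frac12\sum_{a=1}^d[\delta g_m^a,z^a\psi]_m+O(\eps)
\longrightarrow\frac12\bigl[\la\bar\nabla_zg,z\ra,\psi\bigr].
\]
Since $B(z,g)$ is normal, \eqref{eq:gauss} shows that $\la\bar\nabla_zg,z\ra=\nabla^2f(z,z)$.

Finally let $\psi$ be as in (2). Multiply it by a smooth even cutoff that equals $1$ for $|z|\le s(x)-r$ and $0$ for $|z|\ge s(x)$, and apply what we just proved. By Lemma~\ref{lem:sample}(a) and (b), for large $m$ this alters at most $Cr\,m^2\eps^n$ terms on the left of \eqref{eq:weakR}. By the Cauchy--Schwarz inequality, each side changes by $O(\sqrt r)$. Let $r\to0$.
\end{proof}

\section{LLE matrices and their spectral convergence}\label{sec:lle}

The $i$-th row of the LLE matrix $W=(w_{ij})$ is supported on $N_i$. It minimizes
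\begin{equation}\label{eq:lle}
\Bigl|x_i-\sum_{j\in N_i}w_{ij}x_j\Bigr|^2+r_i\sum_{j\in N_i}w_{ij}^2
\qquad\text{subject to}\quad\sum_{j\in N_i}w_{ij}=1,
\end{equation}
where $r_i>0$ is the regularization parameter. We define $t_i$ and $L_m$ by
\[
r_i=\frac{t_i}{n}\sum_{j\in N_i}|x_j-x_i|^2,\qquad L_m=\frac{I-W}{\eps^2}.
\]
In this section we assume that there are smooth functions $\alpha,\beta\ge0$ on $M$ for which, almost surely,
\begin{multline}\label{eq:eta}
\eta\coloneqq\eps+\sigma+\max_i\Bigl\{\Bigl|\frac{t_i}{1+t_i}-\alpha(x_i)\Bigr|\\
+\Bigl|\frac{\eps^2}{t_i}-\beta(x_i)\Bigr|+\frac{t_i}{1+t_i}\,\frac\sigma\eps\Bigr\}\longrightarrow0 .
\end{multline}
The main example is the choice $r_i=m\eps^{n+3}$ of \cite{WW2018}. It has $t_i\asymp\eps$, $\alpha=\beta=0$ and $\eta\asymp\eps+\sigma$, so \eqref{eq:eta} follows from \eqref{eq:scaling}.

\subsection{The weights and the limit operator}
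For $x\in M$ and $z\in T_xM$ put
\[
\xi(z)=\tfrac12\bigl(B(z,z)-\nu H\bigr),\qquad
\Gamma=\av_{|z|\le s}\xi(z)^{\otimes2},\qquad
\mathsf h=\frac\beta2\Bigl(I+\frac\beta\nu\Gamma\Bigr)^{-1}H .
\]
The limiting weight profile and its second moment are
\[
\mathsf w(x,z)=1-\la\xi(z),\mathsf h\ra,\qquad
\mathsf a(x)=\frac12\av_{|z|\le s}\mathsf w(x,z)\,z\otimes z .
\]
We assume that
\begin{equation}\label{eq:positive}
\mathsf w(x,z)>0\qquad\text{whenever }|z|\le s(x).
\end{equation}
This is automatic if $\beta$ is small, and for $\beta=0$ we have $\mathsf w\equiv1$. The limit operator is the elliptic operator
\begin{equation}\label{eq:L}
Lf=-\la\mathsf a,\nabla^2f\ra-\alpha\nu\la\nabla\log p,\nabla f\ra .
\end{equation}
For $\beta=0$ its first term is $-\frac\nu2\Delta f$.

\begin{lemma}[\bf Expansion of the weights]\label{lem:weights}
Put $b_i=\eps^{-1}\sum_jw_{ij}y_{ij}$. For interior $i$ and $j\in N_i$,
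\begin{equation}\label{eq:weights}
|N_i|\,w_{ij}=\mathsf w(x_i,y_{ij})+O(\eta),\qquad b_i=(\alpha\nu\nabla\log p)(x_i)+O(\eta).
\end{equation}
If $\beta=0$, then $|w_{ij}|\le C/|N_i|$ and $|b_i|\le Ct_i/\eps$ for every $i$, interior or not.
\end{lemma}

\begin{proof}
Fix $i$. Let $\bar z$ and $\Sigma$ be the mean and the covariance matrix of $(z_{ij})_{j\in N_i}$. Put $\gamma=r_i/(|N_i|\eps^2)\asymp t_i$ and $v=(\Sigma+\gamma)^{-1}\bar z$. Then
\begin{equation}\label{eq:ridge}
|N_i|\,w_{ij}=1-\la z_{ij}-\bar z,v\ra,\qquad \sum_jw_{ij}z_{ij}=\gamma v .
\end{equation}
Indeed, the weights given by the first formula sum to one and satisfy the second. They make $\la\gamma v,z_{ij}\ra+\gamma|N_i|w_{ij}$ independent of $j$, which is the Lagrange condition for the strictly convex problem \eqref{eq:lle}.

Split the equation for $v$ into its tangential and normal parts at $x_i$:
\begin{equation}\label{eq:blocks}
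(\Sigma_{TT}+\gamma)v_T=\bar z_T-\Sigma_{TN}v_N,\qquad
(\Sigma_{NN}+\gamma)v_N=\bar z_N-\Sigma_{NT}v_T .
\end{equation}
By \eqref{eq:exp}, the normal part of $z_{ij}$ is $\frac\eps2B(y_{ij},y_{ij})+O(\eps^2)$. By Lemma~\ref{lem:sample}(c), $\Sigma_{TT}\ge c$. Hence $\|\Sigma_{TN}\|\le C\eps$ and
\begin{equation}\label{eq:vbounds}
|v_N|\le\frac{C\eps}\gamma(1+|v_T|),\qquad
|v_T|\le C|\bar z_T|+C\|\Sigma_{TN}\|\frac\eps\gamma(1+|v_T|).
\end{equation}
If $\beta=0$, then $\eps^2/\gamma\to0$, so $|v_T|+\eps|v_N|\le C$. With \eqref{eq:ridge} this proves the last assertion.

Now let $i$ be interior. Lemma~\ref{lem:sample}(d) gives $\bar z_T=\eps\nu\nabla\log p+O(\eps^2+\sigma)$ and
\begin{gather*}
\Sigma_{TT}=\nu I+O(\eps^2+\sigma),\qquad \gamma=t_i\nu\,(1+O(\eps^2+\sigma)),\\
\eps^{-1}\Sigma_{TN}=O(\eps+\sigma),\qquad
\eps^{-1}\bar z_N=\tfrac\nu2H+O(\eps+\sigma).
\end{gather*}
The corresponding fourth-moment estimate \eqref{eq:moments} gives $\eps^{-2}\Sigma_{NN}=\Gamma+O(\eps+\sigma)$. Since $\eps^2/\gamma=\beta/\nu+O(\eta)$ is bounded, \eqref{eq:vbounds} yields $|v_T|\le C(\eps+\sigma)$ and $|v_N|\le C\eps/\gamma$. Multiplying the second equation in \eqref{eq:blocks} by $\eps/\gamma$, we get
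\[
\Bigl(I+\frac\beta\nu\Gamma\Bigr)\eps v_N=\frac\beta2H+O(\eta).
\]
Thus $\eps v_N=\mathsf h+O(\eta)$, and \eqref{eq:ridge} gives the first formula in \eqref{eq:weights}.

For the second, note that $\gamma(\Sigma_{TT}+\gamma)^{-1}=\frac{t_i}{1+t_i}(I+O(\eps^2+\sigma))$ and $|\Sigma_{TN}v_N|\le C\eps^2/t_i$. The first equation in \eqref{eq:blocks} therefore gives
\[
b_i=\frac{\gamma v_T}\eps=\frac{t_i}{1+t_i}\Bigl(\nu\nabla\log p+O\bigl(\eps+\tfrac\sigma\eps\bigr)\Bigr)+O(\eps).\qedhere
\]
\end{proof}

For every empirical jet $(f,g)$ we have the identity
\begin{equation}\label{eq:Ljet}
(L_mf)_i=-\sum_jw_{ij}R_{ij}-\la g_i,b_i\ra .
\end{equation}
Let $U$ be smooth near $M$, and let $[U]_{l,i}$ be its $C^l$-norm on the geodesic ball of radius $2C_0\eps$ about $x_i$. By \eqref{eq:exp}, for $|z_{ij}|\le C_0$ the jet $(U,\nabla U)$ satisfies
\begin{equation}\label{eq:taylor}
|R_{ij}|\le C[U]_{2,i},\qquad R_{ij}=\tfrac12\nabla^2U(y_{ij},y_{ij})+O(\eps[U]_{3,i}).
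\end{equation}
Combining this with Lemma~\ref{lem:weights} and \eqref{eq:moments}, we obtain for interior $i$
\begin{equation}\label{eq:consistent}
|(L_mU)_i|\le C[U]_{2,i},\qquad
|(L_mU)_i-LU(x_i)|\le C\eta[U]_{2,i}+C\eps[U]_{3,i}.
\end{equation}
This is a pointwise statement of the type proved in \cite{WW2018}. We now need an estimate for arbitrary functions on the sample.

\subsection{An elliptic estimate on the point cloud}

\begin{proposition}[\bf Empirical $H^2$-estimate]\label{prop:apriori}
Let $M$ be closed. For large $m$, every $f\in\R^m$ is part of an empirical jet $(f,g)$ with
\[
\Jj(f,g)\le C\bigl(\|L_mf\|_m^2+\|f\|_m^2\bigr).
\]
\end{proposition}

\begin{proof}
We split $f$ at the frequency $\theta/\eps$, where $\theta\in(0,1)$ will be fixed at the end. Until then the constants do not depend on $\theta$, while $m$ is large depending on $\theta$. In particular $\eps\le\eta\le\theta$.

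\underline{Step 1.} \emph{Approximate symmetry.}
By Lemma~\ref{lem:sample}(a) and (b), the sets $N_j$ and $\{i:j\in N_i\}$ differ by $o(m\eps^n)$ indices. On their intersection, \eqref{eq:weights} and the evenness of $\mathsf w$ in $z$ give $w_{ij}-w_{ji}=o(1/(m\eps^n))$. Hence
\begin{equation}\label{eq:symm}
\max_j\sum_i|w_{ij}-w_{ji}|=o(1),\qquad \|W-W^\top\|_{\rm op}=o(1),
\end{equation}
where the second bound follows from the first by Schur's test.

\underline{Step 2.} \emph{The splitting.}
The operator $\Aa=-\Div(\mathsf a\nabla\,\cdot\,)$ is elliptic, nonnegative and self-adjoint in $L^2(\vol)$, and $L-\Aa$ has order at most one. Let $E$ be the sum of its eigenspaces with eigenvalues at most $\theta^2/\eps^2$. For $U\in E$, elliptic regularity gives
\[
\|U\|_{H^{l+1}}\le C_l\,\theta\eps^{-1}\|U\|_{H^l}.
\]
The rescaled Sobolev inequality bounds $[U]_{l,i}^2$ by $C\sum_{q=0}^n\eps^{2q-n}\|U\|^2_{H^{l+q}}$, with the norms taken over the ball about $x_i$. Each point of $M$ lies in at most $Cm\eps^n$ of these balls. Therefore
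\begin{equation}\label{eq:sampling}
\frac1m\sum_i[U]_{l,i}^2\le C_l\|U\|_{H^l}^2,\qquad
\|\tilde U-U\|_{L^2}\le C\kappa\eps\|U\|_{H^1}\le C\kappa\|U\|_{L^2}.
\end{equation}
In particular $\|U\|_m\asymp\|U\|_{L^2}$ on $E$.

Write $f=U+e$, where $U\in E$ and $e$ is $\la\cdot,\cdot\ra_m$-orthogonal to $E$. Then $\|U\|_{L^2}\le C\|f\|_m$. Put
\[
Y=\|L_mf\|_m+\theta\|U\|_{H^2}+\theta^{-1}\|f\|_m .
\]
By \eqref{eq:consistent}, \eqref{eq:sampling} and interpolation,
\[
\|L_mU-\Aa U\|_m\le C\bigl(\eta\|U\|_{H^2}+\eps\|U\|_{H^3}+\|U\|_{H^1}\bigr)\le CY .
\]
Since $L_me=L_mf-L_mU$, it follows that
\begin{equation}\label{eq:split}
\|L_me+\Aa U\|_m\le CY .
\end{equation}

\underline{Step 3.} \emph{The rough part.}
Let $U'$ be the $L^2(\vol)$-projection of $\Ss e$ onto $E$. Then $\|\Ss e-U'\|_{L^2}\le C\eps\theta^{-1}\|\nabla\Ss e\|_{L^2}$ and $\|U'\|_{L^2}\le C\|e\|_m$. By orthogonality, Lemma~\ref{lem:scalar}(a) and \eqref{eq:sampling},
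\[
\|e\|_m\le\|e-U'\|_m\le C\eps\theta^{-1}\Ee_{c_0}(e)^{1/2}+C\kappa\|e\|_m .
\]
Hence $\Ee_{c_0}(e)\ge c\theta^2\eps^{-2}\|e\|_m^2$. Next,
\[
\la L_me,e\ra_m=\frac1{2m\eps^2}\sum_{i,j}w_{ij}(e_i-e_j)^2+\frac1{2m\eps^2}\sum_j\Bigl(1-\sum_iw_{ij}\Bigr)e_j^2 .
\]
The first term is at least $c\,\Ee_{c_0}(e)$ by \eqref{eq:positive} and \eqref{eq:weights}. The second is $o(\eps^{-2})\|e\|_m^2$ by \eqref{eq:symm}. Thus $\la L_me,e\ra_m\ge c\theta^2\eps^{-2}\|e\|_m^2$. Since $e$ is orthogonal to $\Aa U\in E$, pairing \eqref{eq:split} with $e$ gives
\begin{equation}\label{eq:rough}
\theta^2\eps^{-2}\|e\|_m\le CY .
\end{equation}

\underline{Step 4.} \emph{The smooth part.}
Put $\Phi=\Aa U\in E$. By \eqref{eq:symm}, \eqref{eq:consistent} and \eqref{eq:sampling},
\[
\|L_m^\top\Phi\|_m\le C\|\Phi\|_{H^2}+o(\eps^{-2})\|\Phi\|_m\le C\theta^2\eps^{-2}\|\Phi\|_m .
\]
Using \eqref{eq:split} and \eqref{eq:rough}, we obtain
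\[
\|\Phi\|_m^2=\la L_me+\Aa U,\Phi\ra_m-\la e,L_m^\top\Phi\ra_m\le CY\|\Phi\|_m .
\]
The elliptic estimate for $\Aa$ now gives $\|U\|_{H^2}\le C_1Y$, with $C_1$ independent of $\theta$. Fix $\theta$ with $C_1\theta\le\frac12$ and absorb the term $\theta\|U\|_{H^2}$ of $Y$. Together with \eqref{eq:rough} this yields
\[
\|U\|_{H^2}+\eps^{-2}\|e\|_m\le C\bigl(\|L_mf\|_m+\|f\|_m\bigr).
\]
Take $g_i=\nabla U(x_i)$. By \eqref{eq:taylor} and \eqref{eq:sampling}, $\Jj(f,g)\le C(\|U\|_{H^2}^2+\eps^{-4}\|e\|_m^2)$.
\end{proof}

\subsection{Spectral convergence}
On a closed manifold, $L$ with domain $H^2(M)$ has compact resolvent and smooth generalized eigenfunctions. The eigenvalues of $L_m$ may be complex, so we allow complex-valued functions. The results above apply to their real and imaginary parts.

\begin{theorem}[\bf Spectral convergence of LLE]\label{thm:lle}
Let $M$ be closed, use rule {\rm(R)} or {\rm(K)}, and assume \eqref{eq:scaling}, \eqref{eq:eta} and \eqref{eq:positive}. Almost surely the following holds.
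\begin{enumerate}
\item Let $D\subset\mathbb C$ be an open disc whose boundary avoids the spectrum of $L$. For large $m$, the operators $L_m$ and $L$ have the same number of eigenvalues in $D$, counted with algebraic multiplicity. Their Riesz projections $P_m$ and $P$ for $D$ satisfy
\[
\|P_mf-f\|_m\le C\eta\|f\|_{L^2}\qquad(f\in\Ran P).
\]
If $L$ has a single eigenvalue $\lambda$ in $D$ and it is semisimple, then all eigenvalues of $L_m$ in $D$ lie within $C\eta$ of $\lambda$.
\item The quadratic form $\|L_mf\|_m^2$ of the matrix $\eps^{-4}(I-W)^\top(I-W)$ converges spectrally to
\[
\int_M(Lf)^2\,d\mu,\qquad f\in H^2(M).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1.} \emph{Passage to the limit.}
We claim that if $\|f_m\|_m+\|L_mf_m\|_m$ is bounded, then along a subsequence
\begin{equation}\label{eq:closed}
f_m\to f\in H^2(M)\ \text{ strongly},\qquad L_mf_m\to Lf\ \text{ weakly}.
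\end{equation}
Choose $g_m$ by Proposition~\ref{prop:apriori} and apply Theorem~\ref{thm:compact}. Pair \eqref{eq:Ljet} with a smooth function $\phi$. Use \eqref{eq:weights}, Lemma~\ref{lem:sample}(b), and \eqref{eq:weakR} for the even function $\psi=\phi\,\mathsf w/(\omega_ns^np)$. The term containing $R$ tends to $-\int\phi\la\mathsf a,\nabla^2f\ra\,d\mu$. The other term tends to $-\int\phi\,\alpha\nu\la\nabla\log p,\nabla f\ra\,d\mu$, because $g_m\to\nabla f$. This proves the claim.

Condition (i) of Lemma~\ref{lem:mosco} follows from \eqref{eq:closed} by weak lower semicontinuity of the norm, and condition (ii) follows from \eqref{eq:consistent}. This proves (2).

\underline{Step 2.} \emph{Resolvents.}
Let $K$ be a compact subset of the resolvent set of $L$. For large $m$, the resolvents $(\zeta-L_m)^{-1}$ exist and are uniformly bounded for $\zeta\in K$. Otherwise there would be $\zeta_m\to\zeta\in K$ and unit vectors $f_m$ with $(\zeta_m-L_m)f_m\to0$, and \eqref{eq:closed} would make $\zeta$ an eigenvalue of $L$.

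Let $\iota u=\tilde u$, and let $(\pi h)_i$ be the $\mu$-average of $h$ over $V_i$. Then $\pi\iota=I$, and $\iota\pi$ is an orthogonal projection of $L^2(\mu)$ that converges strongly to the identity. Suppose that $h_m\to h$ weakly and $\zeta_m\to\zeta$ in $K$. Then $\iota\pi h_m\to h$ weakly, and \eqref{eq:closed} gives
\[
\iota(\zeta_m-L_m)^{-1}\pi h_m\longrightarrow(\zeta-L)^{-1}h\quad\text{strongly}.
\]
The sequence $(\zeta_m-L)^{-1}h_m$ has the same strong limit, because the resolvent of $L$ is compact. Since the unit ball of $L^2$ is weakly sequentially compact, we conclude that
\[
\sup_{\zeta\in K}\bigl\|\iota(\zeta-L_m)^{-1}\pi-(\zeta-L)^{-1}\bigr\|_{\rm op}\longrightarrow0 .
\]
Integrating over $\partial D$ shows that the projections $\iota P_m\pi$ converge in norm to $P$. Their ranks therefore agree for large $m$.

\underline{Step 3.} \emph{Rates.}
Let $f\in\Ran P$ and $\zeta\in\partial D$. The function $u_\zeta=(\zeta-L)^{-1}f$ lies in the finite-dimensional space $\Ran P\subset C^\infty(M)$. On the sample,
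\[
(\zeta-L_m)^{-1}f-u_\zeta=(\zeta-L_m)^{-1}(L_mu_\zeta-Lu_\zeta),
\]
which has norm $O(\eta\|f\|_{L^2})$ by \eqref{eq:consistent}. Integration over $\partial D$ gives the bound for $P_mf-f$. In particular $P_m$ maps $\Ran P$ onto $\Ran P_m$ with uniformly bounded inverse. In the semisimple case, $(L_m-\lambda)P_mf=P_m(L_mf-Lf)$ has norm $O(\eta\|f\|_{L^2})$. So $L_m-\lambda$ has norm $O(\eta)$ on $\Ran P_m$.
\end{proof}

\begin{corollary}[\bf The two standard regularizations]\label{cor:standard}
Let $M$ be closed and assume \eqref{eq:scaling}.
\begin{enumerate}
\item For $r_i=m\eps^{n+3}$, as in \cite{WW2018}, Theorem~\ref{thm:lle} holds with
\[
L=-\frac{s^2}{2(n+2)}\Delta,\qquad \eta\asymp\eps+\sqrt{\frac{\log m}{m\eps^n}} .
\]
The choice $\eps\asymp(\log m/m)^{1/(n+2)}$ gives $\eta\asymp(\log m/m)^{1/(n+2)}$.
\item For a fixed $t_i=t>0$, as in \cite{SR2003}, and $m\eps^{n+2}/\log m\to\infty$, it holds with $\eta\asymp\eps+\sigma/\eps$ and
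\[
Lf=-\frac{s^2}{2(n+2)}\,p^{-2\alpha}\Div(p^{2\alpha}\nabla f),\qquad\alpha=\frac t{1+t}.
\]
\end{enumerate}
In both cases every eigenvalue of $L$ is approximated with error $O(\eta)$.
\end{corollary}

\begin{proof}
In both cases $\beta=0$ and $\alpha$ is constant. Hence $L$ is self-adjoint in $L^2(s^{-2}p^{2\alpha}d\vol)$, and its eigenvalues are semisimple.
\end{proof}

The assumption that $M$ is closed cannot be dropped.

\begin{proposition}[\bf Collapse in the presence of a boundary]\label{prop:collapse}
Let $n\ge2$, $\partial M\ne\emptyset$ and $r_i=m\eps^{n+3}$. Almost surely, for every fixed $l$, the $l$-th eigenvalue of $\eps^{-4}(I-W)^\top(I-W)$ tends to zero.
\end{proposition}

\begin{proof}
Solve the Dirichlet problem on a slightly larger smooth connected domain. This gives an infinite-dimensional space of harmonic functions $U$, and restriction to $M$ is injective on it by unique continuation. At interior indices $(L_mU)_i=O(\eta)$ by \eqref{eq:consistent}. At the other $O(m\eps)$ indices $(L_mU)_i=O(1)$, by \eqref{eq:Ljet} and the last assertion of Lemma~\ref{lem:weights}. Hence $\|L_mU\|_m\to0$, and the min-max principle applies.
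\end{proof}

\section{Recovering isometric coordinates by tangent space alignment}\label{sec:ltsa}

In this section $M$ may have a boundary. Put $\bar N_i=N_i\cup\{i\}$, and let $\widehat T_i\subset\R^d$ be spanned by the top $n$ eigenvectors of the centered covariance matrix of $(x_j)_{j\in\bar N_i}$. The alignment matrix $\mathbf A_m$ of \cite{ZZ2004} is the symmetric matrix with
\[
f^\top\mathbf A_mf=\sum_i\ \min_{a\in\R,\ v\in\widehat T_i}\ \sum_{j\in\bar N_i}\bigl(f_j-a-\la v,x_j-x_i\ra\bigr)^2 .
\]
Let $\Qq_m(f)=(m\eps^{n+4})^{-1}\la\mathbf A_mf,f\ra_m$.

\begin{theorem}[\bf Spectral convergence of LTSA]\label{thm:ltsa}
Use rule {\rm(R)} or {\rm(K)} and assume \eqref{eq:scaling}. Almost surely, $\Qq_m$ converges spectrally to the form
\[
\Qq(f)=\frac{\omega_n}{2(n+2)(n+4)}\int_M\Bigl(|\nabla^2f|^2-\frac{(\Delta f)^2}{n+2}\Bigr)s^{n+4}p^2\,d\vol
\]
in $L^2(\mu)$, with domain all of $H^2(M)$.
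\end{theorem}

\begin{proof}
For a field $T$ of symmetric $2$-tensors put $\psi_T(x,z)=\frac12(T(z,z)-\nu\tr T)$. It has mean zero over $\{|z|\le s\}$. The fourth moments of a ball give
\[
\av_{|z|\le s}T(z,z)^2=\frac{s^4\bigl(2|T|^2+(\tr T)^2\bigr)}{(n+2)(n+4)} .
\]
It follows that
\[
\Qq(f)=\int_M\int_{|z|\le s}\psi_{\nabla^2f}^2\,dz\;p^2d\vol .
\]
Since $(\Delta f)^2\le n|\nabla^2f|^2$, we have $\Qq(f)\asymp\|\nabla^2f\|_{L^2}^2$. It remains to check conditions (i) and (ii) of Lemma~\ref{lem:mosco}.

\underline{Step 1.} \emph{Replacing the empirical tangent spaces.}
The covariance matrix of $(z_{ij})_{j\in\bar N_i}$ is within $O(\eps)$ of that of $(y_{ij})_{j\in\bar N_i}$. The latter vanishes on the normal space and is at least $c$ on $T_{x_i}M$, by Lemma~\ref{lem:sample}(c). By the Davis--Kahan theorem \cite{DK1970}, the angle between $\widehat T_i$ and $T_{x_i}M$ is $O(\eps)$. Hence $\Pi_i:\widehat T_i\to T_{x_i}M$ is bijective. By \eqref{eq:exp}, for $v\in\widehat T_i$ and $j\in\bar N_i$,
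\[
|\la v-\Pi_iv,x_j-x_i\ra|\le C\eps^3|\Pi_iv| .
\]
For an empirical jet put
\[
\Vv(f,g)=\frac1{m^2\eps^n}\sum_i\min_{a\in\R}\sum_{j\in\bar N_i}(R_{ij}-a)^2\ \ge\ \Jj(f,g).
\]
Then every jet satisfies
\begin{equation}\label{eq:upper}
\Qq_m(f)^{1/2}\le\Vv(f,g)^{1/2}+C\eps\|g\|_m .
\end{equation}
If $g_i=\Pi_iv_i$, where $v_i$ are the optimal slopes in the definition of $\mathbf A_m$, then also
\begin{equation}\label{eq:lower}
\Vv(f,g)^{1/2}\le\Qq_m(f)^{1/2}+C\eps\|g\|_m .
\end{equation}

\underline{Step 2.} \emph{Compactness and the lower bound.}
Let $\|f_m\|_m^2+\Qq_m(f_m)$ be bounded, and choose $g_m$ as in \eqref{eq:lower}. Combining \eqref{eq:lower} with \eqref{eq:interp} and absorbing the term of order $\eps$, we see that $\|g_m\|_m$ and $\Jj(f_m,g_m)$ are bounded. Theorem~\ref{thm:compact} gives a subsequence and a limit $f\in H^2(M)$.

Let $T$ be smooth and zero near $\partial M$. Let $\psi_{ij}$ be $\psi_T(x_i,y_{ij})$ minus its average over $j\in N_i$. That average is $o(1)$ by Lemma~\ref{lem:sample}(d). For every $a\in\R$,
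\[
\sum_{j\in\bar N_i}(R_{ij}-a)^2\ge\sum_{j\in N_i}\bigl(2R_{ij}\psi_{ij}-\psi_{ij}^2\bigr).
\]
Sum over $i$, and use \eqref{eq:lower} and \eqref{eq:weakR}. We obtain
\[
\liminf\Qq_m(f_m)\ge\int_M\int_{|z|\le s}\bigl(2\psi_{\nabla^2f}\,\psi_T-\psi_T^2\bigr)\,dz\;p^2d\vol .
\]
Letting $T\to\nabla^2f$ in $L^2$ proves (i).

\underline{Step 3.} \emph{The upper bound.}
For smooth $f$, apply \eqref{eq:upper} to the jet $(f,\nabla f)$. By \eqref{eq:taylor}, the indices that are not interior contribute $O(\eps)$ to $\Vv(f,\nabla f)$. The remaining terms form a Riemann sum converging to $\Qq(f)$. This proves (ii).
\end{proof}

The output of LTSA is $Y_i=(Y_i^1,\dots,Y_i^n)$, $1\le i\le m$. Here $Y^1,\dots,Y^n$ are $\la\cdot,\cdot\ra_m$-orthonormal eigenvectors for the $n$ smallest eigenvalues of $\mathbf A_m$ on the orthogonal complement of the constants.

\begin{corollary}[\bf Isometric recovery without convexity]\label{cor:isometric}
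Suppose that $\Theta:M\to\overline\Omega$ is a Riemannian isometry onto the closure of a bounded connected Lipschitz domain $\Omega\subset\R^n$. Under \eqref{eq:scaling} the following holds almost surely.
\begin{enumerate}
\item The first $n+1$ eigenvalues of $\mathbf A_m/(m\eps^{n+4})$ are $O(\eps^2)$, and the next one converges to a positive limit.
\item For large $m$ there are invertible affine maps $F_m$ of $\R^n$ with
\[
\frac1m\sum_{i=1}^m|\Theta(x_i)-F_m(Y_i)|^2\le C\eps^2 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The kernel of $\Qq$ consists of the functions with $\nabla^2f=0$. Since $\Omega$ is connected, it is spanned by $1,\Theta^1,\dots,\Theta^n$. Theorem~\ref{thm:ltsa} gives $\lambda_{n+2}(\Qq_m)\to\lambda_{n+2}(\Qq)>0$. By \eqref{eq:taylor} and \eqref{eq:upper}, $\Qq_m(\Theta^a)\le C\eps^2$, and (1) follows from the min-max principle.

The squared distance from $\Theta^a$ to the span of $1,Y^1,\dots,Y^n$ is at most $\Qq_m(\Theta^a)/\lambda_{n+2}(\Qq_m)\le C\eps^2$. The orthogonal projections onto this span define $F_m$. Its linear part $F_m'$ is invertible for large $m$, since $F_m'(F_m')^\top$ tends to the covariance matrix of $\Theta$ under $\mu$.
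\end{proof}

\section{Conclusion and final remarks}\label{sec:fin}

We have identified the spectral limits of LLE on closed manifolds and of LTSA on manifolds with or without boundary. For LTSA, and for LLE with the regularization of Wu and Wu, the only condition on the neighborhoods is \eqref{eq:scaling}. Its order cannot be improved under rule (R), since some points have no neighbors when $m\eps^n\le c\log m$ with $c$ small \cite{Penrose2003}.

\begin{remark}[\bf Relation with empirical Hodge Laplacians]
The passage from ambient components to scalar compactness, and the recovery of tangency in the limit, follow the Mosco convergence argument of \cite{Le2026}. There the normal part of \eqref{eq:gauss} survives in the limit energy and is removed by curvature estimators. Here it is a lower-order term in Lemma~\ref{lem:slope}, and it drops out of \eqref{eq:weakR} because it is paired with a tangent vector. This is why neither algorithm needs a curvature correction. The second fundamental form reappears only through the LLE weights, when $\beta\ne0$.
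\end{remark}

\begin{remark}[\bf Other sources of the method]
Comparing best local fits on overlapping sets goes back to Campanato \cite{Campanato1964}. Friesecke, James and M\"uller \cite{FJM2002} use it in a similar way to prove compactness for plates. Formula \eqref{eq:ridge}, and the dependence of the pointwise limit on the regularization, are essentially in \cite{WW2018}. The splitting in Proposition~\ref{prop:apriori} resembles two-grid analysis \cite{Hackbusch1985}, and the passage from resolvents to rates is standard in spectral approximation \cite{Osborn1975}. Donoho and Grimes \cite{DG2003} observed that the kernel of a continuum Hessian energy gives isometric coordinates on nonconvex domains. Their algorithm retains only the quadratic part of each local residual. Step~1 of the proof of Theorem~\ref{thm:ltsa} does not apply to it, and we make no claim about its convergence.
\end{remark}

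\begin{remark}[\bf Cases not covered]
Three cases of LLE remain open.
\begin{enumerate}
\item For fixed $t>0$ we need $m\eps^{n+2}\gg\log m$. For smaller neighborhoods the random part of the drift $b_i$ is no longer uniformly small.
\item For regularization so weak that \eqref{eq:positive} fails, or that $\eps^2/t_i$ is unbounded, the weights may change sign and our coercivity argument does not apply.
\item With a boundary, Proposition~\ref{prop:collapse} shows that $\eps^4$ is not the scale of the lowest eigenvalues. We do not determine the correct scale or the limit at that scale.
\end{enumerate}
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:sample}}\label{sec:app}

Each event below fails with probability $O(m^{-2})$, so the Borel--Cantelli lemma applies.

\underline{Step 1.} \emph{Assertion (a).}
We use a cell construction as in \cite{CG2022}. Take a maximal $(\kappa\eps/2)$-separated subset of $M$ and its Voronoi partition. Each cell $Z$ has diameter at most $\kappa\eps$ and measure at least $c(\kappa\eps)^n$. Thus
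\[
\kappa^2m\mu(Z)\ge c\,\kappa^{n+2}m\eps^n=c\,\sigma^{-1}\log m ,
\]
and for large $m$ there are at most $m$ cells. By Chernoff's inequality, every cell contains between $(1-\kappa)m\mu(Z)$ and $(1+\kappa)m\mu(Z)$ sample points, except with probability at most $2m\exp(-c\sigma^{-1}\log m)$. Divide each cell into parts of equal measure, one for each sample point in it. These parts are the sets $V_i$.

\underline{Step 2.} \emph{Assertion (b).}
By (a), the number of sample points in $D_{r\eps}(x)$ lies between the two numbers
\[
(1\pm C\kappa)\,m\,\mu\bigl(D_{(r\pm\kappa)\eps}(x)\bigr).
\]
It is therefore $\asymp r^nm\eps^n$, and it equals $(\omega_nr^np(x)+o(1))m\eps^n$ if the ball does not meet $\partial M$. Both statements are uniform for $r$ in compact subsets of $(0,\infty)$. This gives (b) under either rule, since ties between distances to neighbors have probability zero.

\underline{Step 3.} \emph{Assertion (c).}
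Let $a^2+|v|^2=1$. By (a), the sum in (c) is at least $c\int_G(a+\la v,y\ra)^2dy-o(1)$, where
\[
G=\bigl\{\Pi_i(x-x_i)/\eps:\ x\in D_{c_0\eps/4}(x_i)\bigr\}.
\]
The set $G$ lies in a fixed ball of $T_{x_i}M$ and has measure at least $c$. The part of that ball where $|a+\la v,y\ra|\le r$ has measure at most $Cr$. Choosing $r$ small bounds the integral from below.

\underline{Step 4.} \emph{Assertion (d).}
Condition on an interior point $x_i$, and let $N_i'=\{j\ne i:|z_{ij}|\le s(x_i)\}$. Let $P$ be a monomial of degree at most four in the ambient coordinates. By Bernstein's inequality, $\sum_{j\in N_i'}P(y_{ij})$ is within $C\sigma m\eps^n$ of its conditional expectation, except with probability $O(m^{-3})$.

In the coordinate $y=\Pi_i(x-x_i)/\eps$, the set $D_{s(x_i)\eps}(x_i)$ lies between two balls of radius $s(x_i)+O(\eps^2)$, and
\[
d\mu=\eps^np(x_i)\bigl(1+\eps\la\nabla\log p(x_i),y\ra+O(\eps^2)\bigr)\,dy .
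\]
Taking $P=1$ gives $|N_i'|=\omega_ns(x_i)^np(x_i)\,m\eps^n(1+O(\eps^2+\sigma))$. Under (R) we have $N_i=N_i'$. Under (K) the two sets are nested, and the last formula shows that they differ by $O(\eps^2+\sigma)m\eps^n$ indices. A union bound over $i$ gives, under either rule,
\begin{equation}\label{eq:moments}
\av_{j\in N_i}P(y_{ij})=\av_{|y|\le s(x_i)}P(y)\bigl(1+\eps\la\nabla\log p(x_i),y\ra\bigr)+O(\eps^2+\sigma).
\end{equation}
We count \eqref{eq:moments} among the properties of the fixed realization. Odd moments of a ball vanish, and $\av_{|y|\le s}y^{\otimes2}=\nu\Pi_i$. This proves (d). \qed

\end{document}
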